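\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{mdl}{Model}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pe}{\pi^{*}}
\newcommand{\st}{\sigma^{*}}
\newcommand{\sdp}{\widehat\sigma^{\mathrm{sdp}}}
\newcommand{\rob}{\widehat\sigma^{\mathrm{rob}}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
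\DeclareMathOperator{\Tr}{Tr}

\title{SDP Attains the Bayes Error with the Sharp Constant\\ in Synchronization and Block Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the error of semidefinite programming (SDP) under $\mathbb Z_2$ Synchronization, the Censored Block Model and the binary Stochastic Block Model. Fei and Chen showed that SDP matches the Bayes error to first order in the exponent, which leaves an unbounded multiplicative gap. We close this gap. Let $\pe$ be the error of labeling one node when all other labels are known. For all values of the parameters, SDP has expected error $O(\pe+n^{-10})$, even against a monotone adversary. In particular, the bisection SDP is tight whenever exact recovery is possible. If $\pe\to0$ and $n\pe\to\infty$, both the Bayes risk and the risk of SDP equal $(1+o(1))\pe$. A monotone adversary can spoil this leading constant for the standard SDP, but an estimator built from $\ell_1$-penalized SDPs retains it against every such adversary.
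\end{abstract}

\section{Introduction}

In two-cluster recovery, each of $n$ nodes has a hidden label $\st_i\in\{\pm1\}$, and for each pair we see a noisy observation $A_{ij}$ of the product $\st_i\st_j$. Gaussian, censored and Bernoulli observations give $\mathbb Z_2$ Synchronization (Z2), the Censored Block Model (CBM) and the Stochastic Block Model (SBM). A standard estimator $\sdp$ solves the SDP relaxation of maximum likelihood and takes the signs of a top eigenvector of the solution.

Let $s$ denote the signal-to-noise ratio, defined in~\eqref{eq:defs}. Fei and Chen~\cite{FC20} proved that with high probability the fraction of mislabeled nodes satisfies
\begin{equation}\label{eq:FC}
\err(\sdp,\st)\le \exp\big(-s+C\sqrt s\big),
\end{equation}
and that the exponent $-s$ is optimal to first order. Their bound survives a monotone adversary. It assumes that the two edge probabilities of SBM are comparable and bounded away from one, and that the flip probability of CBM is constant. They asked for the correct second-order term, and whether there is a tradeoff between optimality and robustness.

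We answer both questions. Our benchmark is the probability $\pe$ that one node is mislabeled by the majority vote of the true labels. Under the assumptions of~\cite{FC20}, and for $s=O(\log n)$, one has $\pe\asymp e^{-s}/\sqrt s$. The right side of~\eqref{eq:FC} thus exceeds $\pe$ by a factor $e^{\Theta(\sqrt s)}$.

\begin{thm}[Informal]\label{thm:informal}
Under each of the three models, for all values of the parameters and against any monotone adversary,
\[
\E\err(\sdp,\st)\le C(\pe+n^{-10}).
\]
If $\pe\to0$ and $n\pe\to\infty$, then without an adversary
\[
\E\err(\sdp,\st)=(1+o(1))\,\pe=(1+o(1))\inf_{\widehat\sigma}\E\err(\widehat\sigma,\st).
\]
In the same regime, three SDPs and one vote achieve $(1+o(1))\pe$ against every monotone adversary.
\end{thm}

\paragraph{Optimality.} The $o(1)$ term now multiplies the risk instead of its logarithm. The standard SDP achieves this with no refinement step and no knowledge of the parameters.

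\paragraph{Robustness.} One would like $\sdp$ itself to keep the constant one under a monotone adversary. This is false: in Z2 the adversary can multiply its error by almost $e$. The last part of Theorem~\ref{thm:informal} shows that another efficient estimator avoids the loss.

\paragraph{Exact recovery.} We show that the SDP is tight with probability $1-O(n\pe+n^{-10})$. For SBM, the condition $n\pe\to0$ is also necessary for exact recovery~\cite{MNS16a}. This settles a question of Hajek, Wu and Xu~\cite{HWX16a}.

\subsection{Marginal nodes and the response of the bulk}

The term $\sqrt s$ in~\eqref{eq:FC} is the operator norm of the noise, measured in log-likelihood units and charged to the vote of every node. However, errors occur essentially only at \emph{marginal} nodes, whose vote is close to zero. These nodes are rare and barely interact. The noise couples them to the remaining nodes, whose votes are of order $s$. Its true effect is therefore of order $(\sqrt s)^2/s=1$, which changes the error by a constant factor. Moreover, in the vector form of the SDP this effect acts orthogonally to the direction used for rounding. It shrinks entries of the top eigenvector but leaves their signs alone.

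\subsection{Paper organization}

Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:setup} fixes the setting. Section~\ref{sec:main} states the results, Section~\ref{sec:outline} outlines their proofs, and Section~\ref{sec:discuss} lists what remains open. Full proofs are in the appendices.

\section{Related work}\label{sec:related}

\subsection{$\mathbb Z_2$ Synchronization and Censored Block Model}

SDP reaches the first-order exact recovery thresholds of these models~\cite{Ban18,HWX16b}. Gao and Zhang~\cite{GZ} obtained the rate $e^{-(1-o(1))s}$ for Z2 with missing entries, using a fixed-point equation for the SDP solution. We use that equation in Appendix~\ref{app:sharp}. Javanmard, Montanari and Ricci-Tersenghi~\cite{JMR16} predicted the risk of SDP by the non-rigorous cavity method. The response of the bulk described above is the reaction term of that method.

\subsection{Stochastic Block Model}

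The minimax exponent is due to Zhang and Zhou~\cite{ZZ16}, and it is attained efficiently by local refinement~\cite{GMZZ17}. Bounds that capture the polynomial prefactor were obtained by Zhou and Li~\cite{ZL20} and Zhou~\cite{Zhou26} for likelihood-based and spectral methods. For constant degrees, belief propagation attains the exact Bayes accuracy~\cite{MNS16b,YP}. Hopkins et al.~\cite{HHMRS26} recently showed that this accuracy can be approached when a small fraction of the edges is corrupted. These results do not allow unboundedly many monotone changes.

\subsection{Optimality and robustness of SDP}

Polynomial and exponential error rates for SDP appear in~\cite{GV16} and~\cite{FC19}. Monotone adversaries for SBM go back to~\cite{FK01}, and they provably move the weak recovery threshold~\cite{MPW16}. Liu and Moitra~\cite{LM22} attain the optimal exponent under monotone changes together with node corruptions; see also~\cite{DHLSS26}.

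We take from~\cite{FC20} the idea of bounding every feasible point that scores at least as well as the truth, by means of the dual certificate of the truth. The work closest to ours in technique is that of Guo, Fang and Lu~\cite{GFL26}, on logarithmically many clusters. They take a Schur complement onto the low-margin nodes, raise the small diagonal entries of the certificate, and build a matching Gram matrix. This gives the matrix error of their SDP up to a factor $n^{o(1)}$. Our proofs of Theorems~\ref{thm:upper} and~\ref{thm:sharp} share this plan, but need estimates accurate to a factor $1+o(1)$ at all densities.

\section{Problem set-up}\label{sec:setup}

\subsection{Notations}

The letters $C,c$ denote positive absolute constants that may change between lines, and $\lesssim$, $\asymp$ hide such constants. We write $J$ for the all-one matrix, $\|\cdot\|_1$ for the entrywise $\ell_1$ norm, $\|\cdot\|$ for the Euclidean or operator norm, and $x_+=\max(x,0)$. The loss is
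$\err(\widehat\sigma,\st)=\min_{g=\pm1}\frac1n\#\{i:g\widehat\sigma_i\ne\st_i\}$.

\subsection{Models}

The matrix $A$ is symmetric, and its entries $A_{ij}$, $i\le j$, are independent given $\st$. All parameters may depend on $n$.

\begin{mdl}[Z2] $A_{ij}\sim N(\st_i\st_j,\tau^2)$, where $\tau>0$.\end{mdl}

\begin{mdl}[CBM] $A_{ij}$ equals $\st_i\st_j$, $-\st_i\st_j$ or $0$ with probabilities $\alpha(1-\epsilon)$, $\alpha\epsilon$ and $1-\alpha$, where $0<\alpha\le1$ and $0<\epsilon<1/2$.\end{mdl}

\begin{mdl}[SBM] Here $\sum_i\st_i=0$. The entry $A_{ij}$ is Bernoulli with mean $p$ if $\st_i=\st_j$ and mean $q$ otherwise, where $0<q<p<1$.\end{mdl}

\begin{mdl}[Semirandom versions] A monotone adversary sees $\st$ and a matrix $A$ from one of the models above. It outputs any symmetric $\widetilde A$ with $\st_i\st_j(\widetilde A_{ij}-A_{ij})\ge0$ for all $i,j$.\end{mdl}

The \emph{uniform prior} is uniform on $\{\pm1\}^n$ for Z2 and CBM, and on the balanced vectors for SBM. Let $H=\st_1\sum_{j=1}^nA_{1j}\st_j$ be the vote of one node. Let $t^*$ equal $\tau^{-2}$, $\frac12\log\frac{1-\epsilon}{\epsilon}$ and $\frac12\log\frac{p(1-q)}{q(1-p)}$ in the three models. Then $2t^*H$ is the log-likelihood ratio of the law of $H$ against that of $-H$. Define
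\begin{equation}\label{eq:defs}
\pe=\P(H<0)+\tfrac12\P(H=0),\qquad s=-\log\E e^{-t^*H}.
\end{equation}
In the notation of~\cite{FC20}, $s=\bar nI^*$ for Z2 and SBM, and $s=-n\log(1-I^*)$ for CBM. Since $\pe$ is the Bayes error of a test with Hellinger affinity $e^{-s}$,
\begin{equation}\label{eq:bhat}
\tfrac14e^{-2s}\le\pe\le e^{-s}.
\end{equation}

\subsection{SDP relaxation}

We study the same programs as~\cite{FC20}:
\begin{equation}\label{eq:sdp}
\max\ \ip AY\quad\text{s.t.}\quad Y\succeq0,\quad Y_{ii}=1\ \ \forall i,\quad\text{and, for SBM only, }\ip JY=0.
\end{equation}
Put $Y^*=\st(\st)^\top$, and let $\cY(A)$ be the set of feasible $Y$ with $\ip AY\ge\ip A{Y^*}$. Let $\widehat\sigma(Y)$ be the sign vector of any top eigenvector of $Y$, and put $\sdp=\widehat\sigma(\widehat Y)$ for any optimal solution $\widehat Y$. Throughout, SDPs are taken to be solved exactly.

\section{Main results}\label{sec:main}

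The statements with a sharp constant concern sequences of parameters such that, as $n\to\infty$,
\begin{equation}\label{eq:regime}
\pe\to0,\qquad\text{and}\qquad \pe\ge n^{-10}\ \text{(Z2, CBM)}\quad\text{or}\quad n\pe\to\infty\ \text{(SBM)}.
\end{equation}
The condition is stronger for SBM because the balance constraint can correct an isolated error.

\subsection{Lower bound}

\begin{thm}[Lower bound]\label{thm:lower}
Under~\eqref{eq:regime} and the uniform prior, every estimator satisfies $\E\err(\widehat\sigma,\st)\ge(1-o(1))\pe$.
\end{thm}

The proof is in Appendix~\ref{app:lower}.

\subsection{Upper bounds on the SDP errors}

The first bound is non-asymptotic and makes no assumption on the parameters.

\begin{thm}[Upper bound]\label{thm:upper}
There is an absolute constant $C$ such that under Z2, CBM and SBM, for every $\st$,
\begin{gather*}
\E\sup_{Y\in\cY(A)}\Big[\frac{\|Y-Y^*\|_1}{n^2}+\err(\widehat\sigma(Y),\st)\Big]\le C(\pe+n^{-10}),\\
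\P\big(\cY(A)\ne\{Y^*\}\big)\le C(n\pe+n^{-10}).
\end{gather*}
\end{thm}

For the optimal solution, the constant is one.

\begin{thm}[Sharp constant]\label{thm:sharp}
Under~\eqref{eq:regime} and the uniform prior, $\E\err(\sdp,\st)=(1+o(1))\pe$.
\end{thm}

The proofs are in Appendices~\ref{app:upper} and~\ref{app:sharp}.

\subsection{Robustness under semirandom models}

A feasible $Y$ has entries in $[-1,1]$, so $\ip{\widetilde A-A}{Y-Y^*}\le0$. Hence $\cY(\widetilde A)\subseteq\cY(A)$, as observed in~\cite{FC20}, and Theorem~\ref{thm:upper} holds with $\widetilde A$ in place of $A$. Theorem~\ref{thm:sharp} does not.

\begin{thm}[The standard SDP loses a constant]\label{thm:loss}
Under Z2 with $\pe\to0$ and $n\pe\to\infty$, for each $b\in(0,1)$ there is a monotone adversary against which $\err(\sdp,\st)/\pe\to e^{b}$ in probability.
\end{thm}

The adversary ties nodes with a small positive vote to nodes with a negative vote, and SDP flips the whole group. We counter this by letting doubtful groups abstain.

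Let $d=n\alpha(1-\epsilon)$ for CBM and $d=n\min(p,1-q)$ for SBM. Put $\theta=\min(t^*,\log d)$ in these two models and $\theta=t^*$ in Z2. Let $\mu=\theta\,\E H$. Let $\lambda=(p+q)/2$ for SBM and $\lambda=0$ otherwise, and put $\widetilde B=\theta(\widetilde A-\lambda J)$. Given $K\ge1$, the estimator $\rob$ is computed as follows.
\begin{enumerate}
\item Compute $\sigma^0=\sdp$ from $\widetilde A$.
\item For $\kappa=K$ and $\kappa=8K$, maximize over unit vectors $v_0,v_1,\dots,v_n$ the function
\begin{equation}\label{eq:pen}
\sum_{i,j=1}^n\widetilde B_{ij}\ip{v_i}{v_j}-2\kappa\sum_{i=1}^n|\ip{v_i}{v_0}|-\frac{3\mu}n\Big\|\sum_{i=1}^n\sigma^0_iv_i-nv_0\Big\|^2 .
\end{equation}
This is an SDP in the Gram matrix. Put $x^{\kappa}_i=\ip{v_i}{v_0}$.
\item If $|x_i^{K}|\ge1/2$, output $\sign(x_i^K)$. Otherwise output $\sign\big((\widetilde Bx^{8K})_i+\xi_i/K\big)$, where the $\xi_i$ are fresh uniform signs.
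\end{enumerate}

\begin{thm}[Sharp constant, robustly]\label{thm:robust}
Under Z2, CBM and SBM, suppose that $n^{-10}\le\pe\to0$, and fix $K\ge1$. Uniformly over $\st$ and all monotone adversaries,
\[
\E\err(\rob,\st)\le\big(1+C/K+o(1)\big)\pe .
\]
If $K\to\infty$ slowly enough, the risk is therefore at most $(1+o(1))\pe$.
\end{thm}

Both theorems are proved in Appendix~\ref{app:robust}.

\subsection{Consequences}

\begin{itemize}
\item \textbf{Second-order term.} Suppose that $t^*=O(1)$, as in~\cite{FC20}, and that~\eqref{eq:regime} holds. Then $\pe\asymp e^{-s}/\sqrt s$ (Lemma~\ref{lem:tail}), so the risk of SDP is $\exp(-s-\frac12\log s+O(1))$. This remains an upper bound under a monotone adversary.
\item \textbf{Exact recovery.} If $n\pe\to0$, then with high probability $Y^*$ is the unique solution of~\eqref{eq:sdp}. For SBM, exact recovery is possible if and only if $\P(H\le0)=o(1/n)$~\cite{MNS16a}, which is the same condition. When $p,q\asymp\log n/n$ it reads
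\[
n(\sqrt p-\sqrt q)^2\ge2\log n-\log\log n+\omega(1).
\]
\item \textbf{No tradeoff.} Under~\eqref{eq:regime}, the best risk against the worst monotone adversary is $(1+o(1))$ times the Bayes risk without an adversary.
\end{itemize}

\subsection{Comparison with existing results}

The best earlier bound we know for~\eqref{eq:sdp} is~\eqref{eq:FC}. Theorem~\ref{thm:upper} improves its rate by a factor $e^{\Theta(\sqrt s)}$ and removes the restrictions on $p$, $q$ and $\epsilon$. Our bound is in expectation, like the lower bound, whereas~\eqref{eq:FC} holds with high probability. For tightness in SBM, the conditions in~\cite{HWX16a,FC20} have $+C\sqrt{\log n}$ in place of $-\log\log n$.

Under monotone adversaries, the algorithm of~\cite{LM22} has error $e^{-s+O(\sqrt s\log s)}$ for SBM and $e^{-s+O(\sqrt s)}$ for Z2. It also handles corrupted nodes and more clusters, which we do not. We know of no earlier estimator shown to be within a constant factor of the Bayes risk against such an adversary.

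\section{Proof outline}\label{sec:outline}

Write $h_i$ for the vote of node $i$ multiplied by $\theta$. Then $\P(h_i\le x)\lesssim e^x\pe$, so shifting all votes by a constant costs a constant factor.

\paragraph{Lower bound.} We reveal all labels but one. In SBM this would reveal the last label too. We therefore also hide a partner from the other cluster, drawn with a weight that makes its own edges uninformative.

\paragraph{Upper bounds.} There are three steps.

\textbf{Step 1.} Apart from a negligible set of nodes, the only part of the noise that matters is the block joining marginal nodes to the bulk (Proposition~\ref{prop:noise}). Its squared norm is $O(\mu)$, and the bulk has votes close to $\mu$. This gives Theorem~\ref{thm:upper}.

\textbf{Step 2.} For Z2 and CBM, stationarity shows that the top eigenvector has the sign of the vote at almost every marginal node. For SBM the balance constraint has a multiplier that could bias these signs, so we compute the optimal value instead. It splits into one-node problems
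\[
\min_{|x|\le1}\ 2h_i(1-x)-\chi(1-x^2),\qquad 0<\chi\le C,
\]
and each minimizer has the sign of $h_i$. Tied votes are handled by the symmetry behind the lower bound.

\textbf{Step 3.} In~\eqref{eq:pen}, the penalty leaves a total weight of only $O(e^{-\kappa}n\pe)$ on the wrong side. The adversary might still give these few nodes heavy edges. We bound their influence on the final vote by the Cauchy--Schwarz inequality for the dual slack matrix of the second program, with a test vector taken from the first.

\section{Discussion}\label{sec:discuss}

Some questions remain. When $n\pe\asymp1$ in SBM, we show that SDP makes $O(1)$ errors on average, but we do not identify the constant. When $\pe$ is bounded away from zero, the results of~\cite{JMR16,MPW16} suggest that both the relaxation and the adversary have a real cost. The estimator $\rob$ uses the model parameters, and we do not know whether this is necessary. It would also be interesting to find the exact worst-case factor in Theorem~\ref{thm:loss}, and to treat more than two clusters.

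\appendix

\section{Preliminaries}\label{app:prelim}

Except in Section~\ref{sec:extreme}, we assume
\begin{equation}\label{eq:range}
s_0\le s\le22\log n
\end{equation}
for a large absolute constant $s_0$. Inequalities that hold for all large $s$ are used without comment. By~\eqref{eq:bhat}, the hypotheses of Theorems~\ref{thm:lower} and~\ref{thm:sharp}--\ref{thm:robust} imply~\eqref{eq:range} and $s\to\infty$. We write $m=n\pe$.

\paragraph{Change of signs.} We conjugate all matrices by $\diag(\st)$, so that $Y^*$ becomes $J$. Put
\[
B_{ij}=\theta\st_i\st_j(A_{ij}-\lambda),\qquad h=B\one,\qquad W=B-\E B=B-\tfrac\mu nJ .
\]
Each $h_i$ has the law of $\theta H$. Let $\nu=\Var h_i$.

A \emph{configuration} is a family $u=(u_i)_{i\le n}$ of Euclidean vectors, or scalars, with $\|u_i\|\le2$. We write $\|u\|^2=\sum_i\|u_i\|^2$ and $W(u,u')=\sum_{i,j}W_{ij}\ip{u_i}{u'_j}$, and likewise for other matrices. The configuration $u_P$ equals $u$ on $P$ and zero elsewhere. If $Y$ is the Gram matrix of unit vectors $v_i$, and $u_i=v_i-w$ for any fixed vector $w$, then
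\begin{equation}\label{eq:energy}
\cE(Y):=\ip B{J-Y}=\frac12\sum_{i,j}B_{ij}\|u_i-u_j\|^2=\sum_ih_i\|u_i\|^2-W(u,u)-\frac\mu n\Big\|\sum_iu_i\Big\|^2 .
\end{equation}
The SDP minimizes $\cE$, and $\cE\le0$ on $\cY(A)$. The balance constraint reads $\sum_i\st_iv_i=0$.

\paragraph{Scales.} Let $G_{ij}=\st_i\st_jA_{ij}$. In SBM with $p+q>1$, use $G_{ij}=\st_i\st_j(A_{ij}-1)$ instead, and rename $(1-q,1-p)$ as $(p,q)$. This preserves $t^*$ and the law of $H$. In CBM put $p=\alpha(1-\epsilon)$ and $q=\alpha\epsilon$. In all cases $h=\theta G\one$ and $W=\theta(G-\E G)$.

In Z2, $\mu=\nu=2s$ and $\theta=2s/n\le1$. In the two discrete models, $G_{ij}\in\{0,\pm1\}$ with $\P(G_{ij}=1)\le p$ and $\P(G_{ij}=-1)\le q$. Also $p+q\le1$ and $d=np$. We regard the nonzero entries of $G$ as the edges of a graph. Since $s/n$ is small, it is comparable to the squared Hellinger distance for one entry, so $s\asymp n(p-q)^2/p$. Hence $p-q$ is small, $p\le2/3$, $d\gtrsim s$, $\nu\asymp\theta^2d$, and $0\le t^*-\frac12\log(p/q)\lesssim p-q$. It follows that
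\begin{equation}\label{eq:scales}
\mu\asymp\nu\asymp s\quad\text{if }t^*\le1;\qquad\quad d\asymp s,\quad \mu\asymp\theta s,\quad 1<\theta\le2\log s\quad\text{if }t^*>1.
\end{equation}
In all three models,
\begin{equation}\label{eq:entry}
\E\big[\theta^2G_{ij}^2e^{2\theta|G_{ij}|}\big]\le s^4/n .
\end{equation}
Let $\Q$ be the law of row $i$ tilted by the density $e^{-h_i}/\E e^{-h_i}$. Its entries remain independent.

\begin{lem}\label{lem:tail}
\textup{(a)} $\P(h_i\le x)\le Ce^x\pe$ for all real $x$. This remains true if up to three terms $\theta G_{ij}$ are omitted from $h_i$.

\textup{(b)} $\P(0<h_i\le x)\le Cx\pe$ for $0<x\le2$, and $\P(h_i=0)\le C\theta\pe$.

\textup{(c)} $\E e^{-h_i}\le C\sqrt s\,\pe$. If $t^*=O(1)$, then $\pe\asymp e^{-s}/\sqrt s$.
\end{lem}

\begin{proof}
When $\theta=t^*$, the law of $h_i$ under $\Q$ is symmetric and $d\P=e^{-s}e^{h_i}d\Q$. Thus $\pe=\frac12e^{-s}\E_\Q e^{-|h_i|}$.

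\emph{Case $t^*\le1$.} Under $\Q$, the variance of $h_i$ is of order $s$. In Z2 it is Gaussian. Otherwise its terms are bounded by $\theta$, and the Berry--Esseen error is $O(\theta/\sqrt s)$. So an interval of length $x$ has $\Q$-probability at most $C(x+\theta)/\sqrt s$, without the $\theta$ in Z2. Also $\Q(|h_i|\le C)\ge c/\sqrt s$ for a large $C$. Hence $\pe\asymp e^{-s}/\sqrt s$, and summing over unit intervals gives (a). For (b), note that $h_i\in\theta\mathbb Z$ in the discrete models. The same argument applies to any bounded $t^*$.

\emph{Case $1<t^*\le\log d$.} Under $\Q$, $H$ is a sum of independent symmetric variables in $\{0,\pm1\}$. (In SBM, pair one term from each cluster.) Each is nonzero with probability $O(p)\le1/2$, so the characteristic function is nonnegative. Fourier inversion gives $\Q(H=k)\le\Q(H=0)$. Hence $\P(H=k)\le2\pe e^{\theta k}$, which gives (a). The variance of $H$ is $O(s)$, so $\Q(H=0)\ge c/\sqrt s$, which gives (c).

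\emph{Case $t^*>\log d$.} Now $npe^{-\theta}=1$ and $nqe^{\theta}\le C$. Therefore $\E e^{-h_i}\le C\,\P(G_{ij}=0\ \forall j)\le 2C\pe$. This gives (c), and (a) by Markov's inequality.

In the last two cases (b) follows from (a), since $\theta>1$. Finally, omitted terms are independent of the rest, and by~\eqref{eq:entry} their sum is at most $1$ with probability at least $1/2$.
\end{proof}

Call a Lipschitz function $\phi$ \emph{admissible} if $\phi(+\infty)=0$ and $|\phi'(x)|=O(\min(1,e^{-2x}))$, uniformly in $n$. If $\theta\ge1$, any function on $\theta\mathbb Z$ that is $O(\min(1,e^{-2x}))$ has an admissible extension: move to the next value within unit distance of each lattice point.

\begin{lem}\label{lem:var}
Let $\phi$ be admissible, let $I$ be a fixed set of nodes, and let $h_i'$ be $h_i$ with at most two terms omitted. Then $\Var\sum_{i\in I}\phi(h_i')=O(m)+o(m^2)$.
\end{lem}

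\begin{proof}
Lemma~\ref{lem:tail}(a) gives $\E\phi(h_i')^2=O(\pe)$. Two sums $h_i',h_j'$ share at most the term $b=\theta G_{ij}$, and are independent given $b$. Let $h''$ be $h_i'$ without that term. For fixed $b$, Lemma~\ref{lem:tail}(a) gives
\[
\E|\phi(h''+b)-\phi(h'')|=O\big(|b|\,\E\min(1,e^{-2(h''-|b|)})\big)=O(|b|e^{|b|}\pe).
\]
By~\eqref{eq:entry}, each covariance is $O((\pe)^2s^4/n)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Let $U$ be uniform on $[-\sqrt n,\sqrt n]$ and independent of everything else. For an estimator $\widehat\sigma$, put $g=\sign(\ip{\widehat\sigma}{\st}+U)$ and $\cW_i=\{g\widehat\sigma_i\ne\st_i\}$. It suffices to treat estimators with risk $O(\pe)$, so the theorem follows from the next lemma.

\begin{lem}\label{lem:sym}
Assume~\eqref{eq:regime}, the uniform prior, and $\E\err(\widehat\sigma,\st)=O(\pe)$. Then $\frac1n\sum_i\P(\cW_i)=(1+o(1))\E\err(\widehat\sigma,\st)$. Moreover, uniformly in $i$,
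\[
\P(\cW_i)\ge(1-o(1))\pe,\qquad \P(\cW_i,\ h_i=0)\le\tfrac12\P(h_i=0)+o(\pe).
\]
\end{lem}

\begin{proof}
If $|\ip{\widehat\sigma}{\st}|>\sqrt n+2$, the fraction of events $\cW_i$ that occur equals the loss. Otherwise both are $\frac12+O(n^{-1/2})$. This proves the first claim. It also shows that $\cN=\{|\ip{\widehat\sigma}{\st}+U|\le2\}$ has probability $O(\pe/\sqrt n)$.

Fix $i$. In Z2 and CBM, call $i$ hidden, let $h'=h_i-\theta G_{ii}$, and put $\widetilde\P=\P$. In SBM, draw $j$ uniformly from the cluster opposite to $i$, and call both $i$ and $j$ hidden. Let $h'$ and $h''$ be $h_i$ and $h_j$ with columns $i,j$ omitted, and put
\[
w=\big(1+e^{2t^*h''/\theta}\big)^{-1},\qquad d\widetilde\P=w\,d\P/\E w .
\]
Row $i$ of $G$ has the same law under $\P$ and $\widetilde\P$. Let $\cF$ be generated by $A$, $U$, the set of hidden nodes, and the other labels. Given $\cF$ there are two possible labelings. Under $\widetilde\P$, the odds of the true one against the other are $e^{2t^*h'/\theta}$. Indeed, in SBM the odds under $\P$ are $e^{2t^*(h'+h'')/\theta}$, and the ratio of the two weights is $e^{-2t^*h''/\theta}$.

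Define $\cW'$ like $\cW_i$, but compute $g$ without the hidden nodes. The two events agree outside $\cN$. Now $\cW'$ is the error event of an $\cF$-measurable guess of $\st_i$, and $|h'|$ is $\cF$-measurable. Hence, for fixed $L$,
\begin{equation}\label{eq:post}
\begin{gathered}
\widetilde\P(\cW',\,|h'|\le L)\ge\P(-L\le h'<0)+\tfrac12\P(h'=0)\ge(1-Ce^{-L})\pe,\\
\widetilde\P(\cW',\,h'=0)=\tfrac12\P(h'=0).
\end{gathered}
\end{equation}
We used Lemma~\ref{lem:tail}(a), and the fact that omitting observations cannot lower a Bayes error.

In SBM, the density $\varrho$ of $\widetilde\P$ on $(\st,A,U)$ is the average of $w/\E w$ over $j$. It is independent of row $i$ given $\st$. We have $\E w\ge\pe$, because $\E w$ is the error of a randomized test. So Lemma~\ref{lem:var} and $m\to\infty$ give $\E|\varrho-1|=o(1)$. Thus, in all models, $\P$ and $\widetilde\P$ differ by $o(\pe)$ on any event of $(\st,A,U)$ contained in $\{h_i\le L+1\}$.

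Apply this to $(\cW_i\cup\cN)\cap\{h_i\le L+1\}$. By independence and~\eqref{eq:entry}, $\P(h'\le L,\ h_i-h'>1)=o(\pe)$. So~\eqref{eq:post} gives $\P(\cW_i)\ge(1-Ce^{-L}-o(1))\pe$, and we let $L\to\infty$.

The last claim is immediate from Lemma~\ref{lem:tail}(b) if $\theta\to0$. Passing to a subsequence, assume that $\theta$ is bounded below, so that $d=O(s)$. Then $\P(h'\ne h_i,\ h'\le2\theta)\le Cpd^2\pe=o(\pe)$. So the events $\{h_i=0\}$ and $\{h'=0\}$ differ by probability $o(\pe)$. Apply the comparison of measures to $(\cW_i\setminus\cN)\cap\{h_i=0\}$ and use~\eqref{eq:post}.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

\subsection{Very small and very large signal}\label{sec:extreme}

If $s<s_0$, then $\pe\ge c$ by~\eqref{eq:bhat}, and there is nothing to prove. Suppose $s>22\log n$. Let $l_{ij}$ be half the log-likelihood ratio of $A_{ij}$, for the true value of $\st_i\st_j$ against the opposite one. Then $\E e^{-l_{ij}}=e^{-s/n}$. Also $l_{ij}=t^*\st_i\st_j(A_{ij}-\lambda')$ for a constant $\lambda'$, which is zero except in SBM.

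Let $\Pi_{ij}$ be the orthogonal projection onto the difference of the $i$th and $j$th coordinate vectors, and put $\mathcal L=\sum_{i<j}l_{ij}\Pi_{ij}$. After the change of signs, each $Y\in\cY(A)$ has $\ip{\mathcal L}Y\le0$. For independent symmetric matrices $X_k$, Tropp's bound~\cite[Theorem 3.6]{Tro12} gives
$\P(\lambda_{\max}(\sum X_k)\ge0)\le\Tr\exp(\sum\log\E e^{X_k})$.
Apply it on $\one^\perp$ to the matrices $-l_{ij}\Pi_{ij}$. There $\log\E e^{-l_{ij}\Pi_{ij}}=-\frac sn\Pi_{ij}$ and $\sum_{i<j}\Pi_{ij}=\frac n2I$. So $\mathcal L\succ0$ on $\one^\perp$ except with probability $ne^{-s/2}\le n^{-10}$. Since $\mathcal L\one=0$, this forces $Y=J$.

\subsection{The structure of the noise}

Assume~\eqref{eq:range} again. Put $\delta=s^{-1/20}$, $\eta=s^{-1/25}$ and $\rho=\exp(-s^{0.85})$. Define the atypical nodes, the bulk and the marginal nodes by
\[
S=\{i:|h_i-\mu|>\delta\mu\},\qquad T=S^c,\qquad M=\{i:h_i\le s^{1/4}\}\subseteq S .
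\]
Let $\omega_i=\max(h_i,1)$ and $\|u\|_\omega^2=\sum_i\omega_i\|u_i\|^2$. The next result is proved in Appendix~\ref{app:noise}.

\begin{prop}\label{prop:noise}
There are an event $\cG$ with $\P(\cG^c)\le n^{-100}$, a random variable $R\ge0$ with $\E R\le m\exp(-s^{1/3})$, and a random matrix $V$ supported on $M\times T$, such that the following hold on $\cG$. We have $|S|\le\rho n$ and $\sum_i\omega_i\le3\mu n$. For all configurations $u,u'$ and all scalar configurations $f,f'$:
\begin{enumerate}
\item[\textup{(a)}] $|W(u,u')-V(u,u')-V(u',u)|\le\eta\|u\|_\omega\|u'\|_\omega+R$.
\item[\textup{(b)}] $\|V\|^2\le C\mu$.
\item[\textup{(c)}] $|W(f,f')|\le C\eta\sum_i\omega_i(|f_i|+|f_i'|)+CR$.
\item[\textup{(d)}] In SBM there is a deterministic $\chi\in(0,C]$, with $\chi\asymp1$ when $\theta\le1$, such that
\[
\|V^\top u_P\|^2\le\chi\mu\|u_P\|^2+\eta\mu(|P|+m)\quad\text{for all }P\subseteq M,
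\]
and the rows $V_i$ satisfy $\sum_{i\in M}(\chi-\eta-\|V_i\|^2/\mu)_+\le R$.
\end{enumerate}
\end{prop}

\subsection{The basic inequality}

\begin{lem}\label{lem:basic}
For $\kappa\ge0$ put $Z_\kappa=4\sum_i(\frac43\kappa+C_0-h_i)_++R$, where $C_0$ is a large constant. Then $\E Z_\kappa\le Ce^{4\kappa/3}m$. On $\cG$, every configuration satisfies
\[
\sum_ih_i\|u_i\|^2-W(u,u)\ge\tfrac18\|u\|_\omega^2+\kappa\|u\|^2-Z_\kappa .
\]
\end{lem}

\begin{proof}
The bound on the mean follows by integrating Lemma~\ref{lem:tail}(a). Since $\omega_j\ge\mu/2$ on $T$, parts (a) and (b) of the proposition give
\[
W(u,u)\le\eta\|u\|_\omega^2+C\sqrt\mu\,\|u\|\|u_T\|+R\le\tfrac18\|u\|_\omega^2+C'\|u\|^2+R .
\]
For large $C_0$ we have $h_i-\frac14\omega_i-C'-\kappa\ge-(\frac43\kappa+C_0-h_i)_+$. Multiply by $\|u_i\|^2\le4$ and sum.
\end{proof}

Work on $\cG$. Let $Y\in\cY(A)$ be the Gram matrix of $v_1,\dots,v_n$, with mean $\bar v$, and put $u_i=v_i-\bar v$. By~\eqref{eq:energy} and Lemma~\ref{lem:basic},
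\[
\tfrac1n\|Y-J\|_1=n-n\|\bar v\|^2=\|u\|^2\le\|u\|_\omega^2\le8Z_0 .
\]
This bounds the matrix error. If $Y\ne J$, rescale $u$ so that $\max_i\|u_i\|=2$. The inequality $\sum_i h_i\|u_i\|^2\le W(u,u)$ is homogeneous, so Lemma~\ref{lem:basic} gives $Z_0\ge1/2$. Markov's inequality proves the second claim of the theorem.

\subsection{Rounding}\label{sec:round}

A top eigenvector of $Y$ is proportional to $x_i=\ip{v_i}{v_0}$, where $v_0$ is a unit top eigenvector of $\sum_iv_iv_i^\top$. Choose its sign so that the mean $\bar x$ is nonnegative. Here and below we write
\[
v_i=x_iv_0+y_i,\qquad y_i\perp v_0,\qquad z_i=1-x_i,\qquad\text{so that}\quad\|y_i\|^2\le\|v_i-v_0\|^2=2z_i .
\]
The top eigenvalue is $\sum_ix_i^2\ge\one^\top Y\one/n=n-\|u\|^2$, and $\sum_i(x_i-\bar x)^2\le\|u\|^2$. Hence
\[
\#\{i:x_i\le0\}\le\sum_iz_i\le n(1-\bar x^2)\le2\|u\|^2\le16Z_0 .
\]
Taking expectations completes the proof of Theorem~\ref{thm:upper}. \qed

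\medskip
We record two facts for later use. Put $\cG_\kappa=\cG\cap\{Z_\kappa\le n/s^{10}\}$. For fixed $\kappa$, Lemma~\ref{lem:var} gives $\E(Z_\kappa-R)^2=O(m+m^2)$. Together with the bound on $\E R$, this yields
\begin{equation}\label{eq:Gk}
\P(\cG_\kappa^c)=o(\pe)\qquad\text{when }n^{-10}\le\pe\to0 .
\end{equation}
Next, $\sum_ix_iy_i=0$ because $v_0$ is an eigenvector. So $\sum_iy_i=\sum_iz_iy_i$ and $n\|\bar v-v_0\|\le2\sum_iz_i$. Since $\sum_i\omega_i\le3\mu n$, on $\cG_0$ we obtain
\begin{equation}\label{eq:weighted}
n\|\bar v-v_0\|\le CZ_0,\qquad \sum_i\omega_iz_i\le\|u\|_\omega^2+3\mu n\|\bar v-v_0\|^2\le CZ_0 .
\end{equation}

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

Use the notation of Section~\ref{sec:round} for $\widehat Y$. Fix $\gamma\in(0,1)$ and let $E=\{i:x_i\le0,\ h_i\ge\gamma\}$. We will show that
\begin{equation}\label{eq:goal}
\E\big[|E|;\cG_0\big]=o(m).
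\end{equation}
This suffices. On $\cG_0$ fewer than $n/4$ nodes have $x_i\le0$, so $\cW_i$ implies $x_i\le0$. Lemma~\ref{lem:sym} applies by Theorem~\ref{thm:upper}. With~\eqref{eq:Gk},~\eqref{eq:goal} and Lemma~\ref{lem:tail}(b), it bounds the risk by
\[
\P(h_1<0)+\tfrac12\P(h_1=0)+\P(0<h_1<\gamma)+o(\pe)\le(1+C\gamma+o(1))\pe .
\]
Let $\gamma\to0$ and use Theorem~\ref{thm:lower}.

\subsection{Proof of~\eqref{eq:goal} for Z2 and CBM}

Optimality in the single vector $v_i$ shows that $\sum_{j\ne i}B_{ij}v_j$ is a nonnegative multiple of $v_i$. Thus $x_i\le0$ implies $\sum_{j\ne i}B_{ij}x_j\le0$, and so $h_i\le(Bz)_i+|B_{ii}|$. Summing over $E$ gives
\[
\gamma|E|\le B(\one_E,z)+\sum_{i\in E}|B_{ii}| .
\]
Since $\one_E\le z$, Proposition~\ref{prop:noise}(c) and~\eqref{eq:weighted} give $|W(\one_E,z)|\le C(\eta Z_0+R)$. The same bound holds for $\sum_{i\in E}|W_{ii}|$: apply part (a) with orthonormal $u_i$ and $u_i'=\sign(W_{ii})u_i$ for $i\in E$, and zeros elsewhere. The mean $\frac\mu nJ$ contributes at most $C\mu(Z_0^2+Z_0)/n\le\eta Z_0$. Finally, $\E(\eta Z_0+R)=o(m)$.

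\subsection{Proof of~\eqref{eq:goal} for SBM}

Here $m\to\infty$, so $Z_0/m$ is uniformly integrable by Lemma~\ref{lem:var}. Since $|E|\le16Z_0$, it suffices to prove $|E|=o_\P(m)$.

Consider any unit vectors $v_i=x_iv_0+y_i$ with $\sum_i\omega_iz_i=O_\P(m)$. By~\eqref{eq:energy} and Proposition~\ref{prop:noise}(a),(c),
\begin{equation}\label{eq:expand}
\cE=2\sum_ih_iz_i-2V(y,y)-\mu n\|\bar v-v_0\|^2+o_\P(m).
\end{equation}
Let $\psi(h,x)=2h(1-x)-\chi(1-x^2)$. Its minimum $\psi^*(h)$ over $x\in[-1,1]$ is attained at the point of $[-1,1]$ nearest to $h/\chi$, which we call $1-z^*(h)$. Both $\psi^*$ and $z^*$ vanish for $h\ge\chi$.

\paragraph{Step 1: a lower bound on $\cE(\widehat Y)$.} By~\eqref{eq:weighted}, the expansion applies to $\widehat Y$, and its third term is $O_\P(\mu\pe m)=o_\P(m)$. Let $L=\frac12\log(1/\eta)$ and $P=\{i:h_i\le L\}\subseteq M$. Lemma~\ref{lem:tail}(a) gives $\eta|P|=o_\P(m)$. By part (b) of the proposition, $|V(y_{M\setminus P},y)|\le C\|y\|_\omega^2/\sqrt L=o_\P(m)$. By part (d),
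\[
2V(y_P,y)\le\frac{\|V^\top y_P\|^2}{(1-\delta)\mu}+(1-\delta)\mu\|y_T\|^2\le\chi\|y_P\|^2+2\sum_{j\in T}h_jz_j+o_\P(m).
\]
Therefore
\begin{equation}\label{eq:Elow}
\cE(\widehat Y)\ge\sum_{i\in P}\psi(h_i,x_i)-o_\P(m).
\end{equation}

\paragraph{Step 2: a feasible competitor.} In this step $x,y,z$ describe new vectors, which depend continuously on a parameter $r\in[-1,1]$. Let $P_0=\{i:h_i<\chi\}$, so that $|P_0|=O_\P(m)$. Take orthonormal vectors $f_i\perp v_0$, and put
\[
z_i=\big(1-(r\st_i)_+\big)z^*(h_i),\qquad y_i=\sqrt{1-x_i^2}\,f_i\qquad(i\in P_0).
\]
For $j\in T$ put
\[
y_j^0=\frac1\mu\sum_{i\in P_0}V_{ij}y_i,\qquad y_j=y_j^0-\frac{\st_j\zeta}{|T|},\qquad\text{where }\ \zeta=\sum_{i\in P_0}\st_iy_i+\sum_{k\in T}\st_ky_k^0 .
\]
By orthogonality and part (b), $\|\zeta\|^2\le2|P_0|+2\|V\st\|^2/\mu^2\le Cn/\mu$. Hence $\mu\|y_T-y_T^0\|^2\le C$. Part (b) also gives $\|y_j^0\|^2\le C/\mu$, so $\|y_j\|^2\le C/\mu$. We set $x_j=(1-\|y_j\|^2)^{1/2}$ on $T$, and then $2z_j=(1+o(1))\|y_j\|^2$. All other nodes get $v_i=v_0$.

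By parts (b) and (d), the quantity $\mu\|y_T^0\|^2=\mu^{-1}\sum_{i\in P_0}\|V_i\|^2\|y_i\|^2$ lies between $(\chi-\eta)\|y_{P_0}\|^2-R$ and $C|P_0|$. So~\eqref{eq:expand} applies, and
\[
2\sum_{j\in T}h_jz_j-2V(y,y)=(1+o(1))\mu\|y_T\|^2-2\mu\sum_{j\in T}\ip{y_j^0}{y_j}\le-\chi\|y_{P_0}\|^2+o_\P(m).
\]
The function $\psi(h,\cdot)$ is $C(1+|h|)$-Lipschitz, and $\sum_{i\in P_0}(1+|h_i|)=O_\P(m)$. Thus, uniformly in $r$,
\begin{equation}\label{eq:Eup}
\cE\le\sum_i\psi^*(h_i)+|r|\,O_\P(m)+o_\P(m).
\end{equation}

It remains to satisfy the constraint. We have $\sum_i\st_iy_i=0$ by construction. The function $z^*$ is admissible if $\theta\le1$, and its restriction to $\theta\mathbb Z$ has an admissible extension otherwise. Apply Lemma~\ref{lem:var} to each cluster, and note that $\sum_{j\in T}z_j=O_\P(m/\mu)$. Uniformly in $r$,
\[
\sum_i\st_iz_i=-\tfrac12rn\,\E z^*(h_1)+o_\P(m),\qquad\text{where }\E z^*(h_1)\ge\pe .
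\]
By the intermediate value theorem, with probability tending to one the left side vanishes at some $r=o_\P(1)$. For this $r$ the vectors are feasible.

\paragraph{Step 3: comparison.} Return to $\widehat Y$. By optimality,~\eqref{eq:Elow} and~\eqref{eq:Eup},
\[
\sum_{i\in P}\big[\psi(h_i,x_i)-\psi^*(h_i)\big]=o_\P(m).
\]
All terms are nonnegative. If $h\ge\gamma$ and $x\le0$, then with $x'=\min(1,\gamma/\chi)$ we have $\psi(h,x)\ge\psi(h,0)\ge\psi(h,x')+c\gamma^2$. Hence $|E\cap P|=o_\P(m)$. Finally, $|E\setminus P|\le\sum_i\omega_iz_i/L=o_\P(m)$. \qed

\section{Proofs of Theorems~\ref{thm:loss} and~\ref{thm:robust}}\label{app:robust}

After the change of signs, $\widetilde B$ becomes $B+F$, where $F$ is symmetric with nonnegative entries.

\subsection{Proof of Theorem~\ref{thm:loss}}

Since $h_i\sim N(2s,2s)$, we have $\P(h_i\le x)/\pe\to e^x$ for fixed $x$. Let $P=\{i:h_i\le b\}$. Apply Lemma~\ref{lem:var} to $(b-x)_+$ and to Lipschitz approximations of the indicator of $\{x\le b\}$. This gives
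\[
|P|=(e^b+o_\P(1))m,\qquad \sum_{i\in P}h_i=\big((b-1)e^b+o_\P(1)\big)m .
\]
Let $Y^P$ be the rank-one matrix of the labeling that flips $P$. By~\eqref{eq:energy} and Proposition~\ref{prop:noise}(c), $\cE(Y^P)=4\sum_{i\in P}h_i+o_\P(m)$. This is negative with probability tending to one.

The adversary takes $F_{ij}=t$ when $i,j$ are both in $P$ or both outside $P$, and $F_{ij}=0$ otherwise. As $t\to\infty$, every limit point of the SDP solutions minimizes $\cE$ among the feasible matrices that equal one on these two blocks. Those matrices form the segment from $J$ to $Y^P$, so the limit is $Y^P$. For $t$ large enough, depending on $A$, rounding mislabels exactly $P$. \qed

\subsection{Proof of Theorem~\ref{thm:robust}}

By~\eqref{eq:Gk} we may work on $\cG_{8K}$, and all expectations below are restricted to this event. Write $Z=Z_{8K}$. The symbol $\Delta$ denotes any quantity bounded in absolute value by $C(\eta Z+R)$. This bound does not depend on the adversary, and its mean is $o(m)$. Replacing $\st$ by $-\st$ if needed, Section~\ref{sec:round} shows that $\sigma^0$ has $k\le16Z_0$ entries equal to $-1$.

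\paragraph{Step 1: an a priori bound.} Consider a maximizer of~\eqref{eq:pen} for $\kappa\in\{K,8K\}$. Write $v_i=x_iv_0+y_i$, $z_i=1-x_i$ and $Y_{ij}=\ip{v_i}{v_j}$. Put $u_i=v_i-v_0$ and $r=\sum_i\sigma_i^0v_i-nv_0$. Compare with the point where all $v_i=v_0$. Since $\|x\|_1\ge n-\frac12\|u\|^2$,
\[
\cE(Y)+\ip F{J-Y}-\kappa\|u\|^2+\frac{3\mu}n\|r\|^2\le\frac{12\mu k^2}n .
\]
We have $\|\sum_iu_i\|\le\|r\|+2k$ and $\mu k^2/n\le Z_0$. So~\eqref{eq:energy} and Lemma~\ref{lem:basic} give
\begin{equation}\label{eq:apriori}
\sum_i\omega_iz_i+\ip F{J-Y}\le CZ_\kappa .
\end{equation}

\paragraph{Step 2: optimality conditions.} Let $B'=B-\frac{3\mu}n\sigma^0(\sigma^0)^\top$. The entries of $B'-W$ are at most $4\mu/n$ in size. By Proposition~\ref{prop:noise}(c),
\begin{equation}\label{eq:negl}
B'(f,f')=\Delta\quad\text{for scalars with }|f_i|,|f_i'|\le4\text{ and }\sum_i\omega_i(|f_i|+|f_i'|)\le CZ .
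\end{equation}
Up to a constant, the program maximizes $\ip{B'+F}Y+6\mu\ip{\sigma^0}x-2\kappa\|x\|_1$ subject to $Y\succeq xx^\top$ and $Y_{ii}=1$. It is convex and strictly feasible. So there is a diagonal multiplier $\Lambda$ such that $\Gamma=\Lambda-B'-F$ satisfies
\[
\Gamma\succeq0,\qquad\Gamma y=0,\qquad\Gamma x=3\mu\sigma^0-\kappa\zeta\quad\text{for some }\zeta\in\partial\|x\|_1 .
\]
Put $h'=B'\one+3\mu\sigma^0=h+6\mu k\sigma^0/n$, so that $|h_i'-h_i|\le\eta$. The last two conditions read
\begin{equation}\label{eq:kkt}
\Lambda_{ii}x_i=h_i'-(B'z)_i+(Fx)_i-\kappa\zeta_i,\qquad\Lambda_{ii}y_i=(B'y)_i+(Fy)_i .
\end{equation}

Let $a_i=(-x_i)_+\le z_i$. By~\eqref{eq:kkt},
\[
(\Gamma a)_i=\begin{cases}-h_i'-\kappa-(Fx_+)_i+(B'(z-a))_i,&x_i<0,\\-(Fa)_i-(B'a)_i,&x_i\ge0.\end{cases}
\]
Hence, by~\eqref{eq:negl}, every $b\in[0,2]^n$ with $\sum_i\omega_ib_i\le CZ$ satisfies
\begin{equation}\label{eq:key}
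b^\top\Gamma a+\sum_{x_i<0}b_i+\sum_{x_i\ge0}b_i(Fa)_i\le2\sum_i(1-\kappa-h_i)_++\Delta .
\end{equation}
The right side has mean at most $(Ce^{-\kappa}+o(1))m$ by Lemma~\ref{lem:tail}(a). Taking $b=a$ gives
\begin{equation}\label{eq:small}
\E\big[a^\top\Gamma a+\|a\|_1\big]\le(Ce^{-\kappa}+o(1))m .
\end{equation}

\paragraph{Step 3: testing one program against the other.} From now on $x,y,z,a,Y,\Gamma$ belong to $\kappa=8K$, and $b=\one-x^K$. By~\eqref{eq:apriori} for $\kappa=K$,
\[
\sum_i\omega_ib_i+\frac12\sum_{i,j}F_{ij}(b_i-b_j)^2\le CZ_K .
\]
Multiply the equations~\eqref{eq:kkt} by $x_i$ and $y_i$ and add them. Since $Y_{ij}\le1$,
\[
\Lambda_{ii}\le|h_i'|-x_i(B'z)_i+\ip{y_i}{(B'y)_i}+\sum_jF_{ij}.
\]
Write $b^2y$ for the family $(b_i^2y_i)$. Using~\eqref{eq:negl} we get
\[
b^\top\Gamma b\le\sum_ib_i^2|h_i|+B'(b^2y,y)+\frac12\sum_{i,j}F_{ij}(b_i-b_j)^2+\Delta .
\]
The first and third terms are at most $CZ_K$. In the second, replacing $B'$ by $W$ costs at most $C\mu Z\sqrt{Z/n}=\Delta$. By Proposition~\ref{prop:noise}(a),(b),
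\[
W(b^2y,y)\le C\|b^2y\|_\omega\|y\|_\omega+CR\le C\sqrt{Z_KZ_{8K}} .
\]
Lemma~\ref{lem:basic} now gives $\E\,b^\top\Gamma b\le(Ce^{6K}+o(1))m$. Since $\Gamma\succeq0$, the Cauchy--Schwarz inequality and~\eqref{eq:small} yield $\E|b^\top\Gamma a|\le(Ce^{-K}+o(1))m$. Inserting this in~\eqref{eq:key},
\begin{equation}\label{eq:influence}
\E\Big[\sum_{x_i<0}b_i+\sum_{x_i\ge0}b_i(Fa)_i\Big]\le(Ce^{-K}+o(1))m .
\end{equation}

\paragraph{Step 4: counting errors.} By~\eqref{eq:small} for $\kappa=K$, the expected number of nodes with $x_i^K\le-1/2$ is at most $(Ce^{-K}+o(1))m$. Any other error lies in $P=\{i:|x_i^K|<1/2\}$, where $b_i\ge1/2$. The vote of node $i$ is
\[
((B+F)x)_i\ge h_i-(Bz)_i-(Fa)_i .
\]
As in~\eqref{eq:negl}, $\sum_{i\in P}|(Bz)_i|=\Delta$. Discard the nodes of $P$ at which $x_i<0$, or $(Fa)_i>\frac1{4K}$, or $(Bz)_i>\frac1{4K}$. By~\eqref{eq:influence}, their expected number is at most $(CKe^{-K}+o(1))m$. A remaining node can be wrong only if $h_i+\st_i\xi_i/K\le\frac1{2K}$. By Lemma~\ref{lem:tail}(b), this has probability at most
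\[
\tfrac12\P(h_i<0)+\tfrac12\P\big(h_i\le\tfrac3{2K}\big)\le(1+C/K)\pe .
\]
Adding the three contributions proves the theorem. \qed

\section{Proof of Proposition~\ref{prop:noise}}\label{app:noise}

The event $\cG$ is the intersection of the finitely many high-probability events below. Each fails with probability at most $n^{-101}$. Note that $\rho n\ge\sqrt n$ by~\eqref{eq:range}.

\subsection{Few nodes are atypical}

Let $S^+=\{i:|h_i-\mu|>\delta\mu/2\}$. If $f\in\{0,\pm1\}^n$ has $k$ nonzero entries, then $f^\top W\one$ has variance at most $2k\nu$. We have $\mu^2/\nu\asymp s$ and $\mu/\theta\gtrsim s$. So Bernstein's inequality, or the Gaussian tail bound, gives $\P(f^\top W\one\ge k\delta\mu/2)\le e^{-ck\delta^2s}$. For $k=\lceil\rho n\rceil$ there are at most $(2e/\rho)^k$ such $f$, and $\delta^2s=s^{0.9}$. Hence $|S^+|\le\rho n$ with probability at least $1-e^{-\sqrt n}$. The same argument with $f\in\{\pm1\}^n$ gives $\sum_i|h_i-\mu|\le\mu n$, and so $\sum_i\omega_i\le3\mu n$.

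\subsection{Exceptional nodes}

In Z2 put $X=\emptyset$. In the discrete models, put $\chi=\mu^{-1}\E_\Q\sum_jW_{ij}^2$. If $\theta\le1$, tilting changes the law of each entry by factors $e^{O(\theta)}$, so $\chi\mu=e^{O(\theta)}\nu$ and $\chi\asymp1$. If $\theta>1$, the mean degree under $\Q$ is at most $2n(pe^{-\theta}+qe^\theta)\le Cde^{-\theta}$. So $\chi\mu\le Cd$ and $\chi\le C$.

Call the model \emph{sparse} if $d\le s^{20}$, and then put $D=s^{1/5}$. Otherwise call it \emph{dense} and put $D=d/s^{10}\ge\sqrt d$. In the dense case $\theta\asymp\sqrt{s/d}\le s^{-9}$. For a large constant $C_1$, let $X$ be the set of nodes $i$ with at least one of these properties:
\begin{enumerate}
\item[(X1)] $i$ has degree larger than $C_1d$.
\item[(X2)] $i$ has more than $D$ neighbors in $S$.
\item[(X3)] $i\in M$ and $|\sum_jW_{ij}^2-\chi\mu|>\delta\mu$.
\item[(X4)] The model is sparse, $i\in M$, and $i$ has a loop or lies within distance two of another node of $S$ whose degree is at most $C_1d$.
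\end{enumerate}
In all models put $R=0$ outside $\cG$, and on $\cG$ put
\[
R=C_2\pe m+C_2\sum_{i\in X}\Big(1+\sum_j|W_{ij}|\Big)
\]
for a large constant $C_2$. We now bound $\E R$. Note that $\sum_j|W_{ij}|\le\theta(\deg i+d)$.

By the Chernoff bound and $d\gtrsim s$, nodes with (X1) contribute at most $me^{-s}$ if $C_1$ is large. Any other node of $X$ costs at most $Cd^2$. So it remains to bound three probabilities.

For (X2), let $S^{(i)}=\{j\ne i:|h_j-\theta G_{ij}-\mu|>\frac34\delta\mu\}$. This set is independent of row $i$, and $S\setminus\{i\}\subseteq S^{(i)}\subseteq S^+$. Given $|S^{(i)}|\le\rho n$, node $i$ has more than $D-1$ neighbors in it with probability at most $(2e\rho d/(D-1))^{D-1}$. This is at most $\exp(-s^{1.05}/2)\le\pe e^{-\sqrt s}$ in the sparse case. It is at most $e^{1-D}\le\pe e^{-\sqrt d/2}$ in the dense case.

For (X3), the terms $W_{ij}^2$ lie in $[0,4\theta^2]$, and $\mu/\theta^2\gtrsim d/\log d$. By Bernstein's inequality the deviation has $\Q$-probability at most $2e^{-c\delta^2\mu/\theta^2}\le\exp(-d^{0.8})$. On $\{i\in M\}$, Lemma~\ref{lem:tail}(c) gives $d\P/d\Q\le C\sqrt s\exp(s^{1/4})\pe$. So (X3) has probability at most $\pe\exp(-d^{0.7})$.

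For (X4), delete $i$ from the graph. Let $N$ be the set of nodes within distance one of a node of $S^{(i)}$ whose remaining degree is at most $C_1d$. Then $N$ is independent of row $i$, and $|N|\le Cd\rho n$ on $\cG$. Property (X4) requires $G_{ij}\ne0$ and $h_i-\theta G_{ij}\le s^{1/4}+\theta$ for some $j\in N\cup\{i\}$. By Lemma~\ref{lem:tail}(a), this has probability at most $Cd^3\rho\exp(s^{1/4})\pe\le\pe e^{-\sqrt s}$.

Together these bounds give $\E R\le m\exp(-s^{1/3})$.

\subsection{Reduction to two blocks}

A prime on $S$, $T$ or $M$ denotes removal of $X$. Let $V$ be the block of $W$ on $M'\times T'$, padded with zeros. We claim that with high probability
\begin{equation}\label{eq:op}
\|W_{X^c\times X^c}\|\le C\sqrt\nu .
\end{equation}
For Z2 this is the standard Gaussian bound~\cite{DS01}. Otherwise we use~\cite[Theorem 2.1]{LLV17}, which states the following. Take a graph with independent edges and put $d_0=\max_{ij}np_{ij}$. For $r\ge1$, with probability at least $1-n^{-r}$, deleting the edges at any set of at most $10n/d_0$ nodes leaves an adjacency matrix within $Cr^{3/2}(\sqrt{d_0}+\sqrt{d'})$ of the original mean in operator norm. Here $d'$ is the largest remaining degree.

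A given set of $\lceil5n/d\rceil$ nodes all have (X1) with probability at most $e^{-2n}$, by the Chernoff bound for the edges it meets. So with high probability at most $5n/d$ nodes have (X1). Apply the theorem to the graphs $G_+$ and $|G|$, both of which have $d\le d_0\le2d$. Since $G=2G_+-|G|$ and loops contribute $O(1)$, this proves~\eqref{eq:op}.

In the remaining subsections we prove (b), the first inequality of (d), and
\begin{align}
|W(u_{S'},u'_{S'})|&\le\tfrac12\eta\|u\|_\omega\|u'\|_\omega+\pe m,\label{eq:SS}\\
|V(f,f')|&\le\eta\sum_i\omega_i(|f_i|+|f_i'|)+\pe m.\label{eq:Vl1}
\end{align}
These imply the proposition, as follows. Rows and columns in $X$ contribute at most $R/2$ to $W(u,u')$. By~\eqref{eq:op}, the blocks $T'\times T'$, $(S'\setminus M)\times T'$ and $T'\times(S'\setminus M)$ contribute at most $Cs^{-1/8}\sqrt{\nu/\mu}\,\|u\|_\omega\|u'\|_\omega$, and $\nu/\mu\lesssim\log s$. With~\eqref{eq:SS} this gives (a). Then (c) follows from (a) and~\eqref{eq:Vl1}.

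For the second inequality of (d), let $i\in M'$. Since (X2) fails, $\sum_{j\in S}W_{ij}^2\le4\theta^2D\le\delta\mu$. Since (X3) fails, $\|V_i\|^2\ge(\chi-2\delta)\mu-\sum_{j\in X}W_{ij}^2$. Summing over $i$, and charging $C$ to each node of $M\cap X$, gives the bound $R$.

\subsection{The Z2 model}

Part (b) is~\eqref{eq:op}. The Gaussian norm bound and a union bound show that all principal submatrices of $W$ of size at most $3\rho n$ have norm at most $C\sqrt{s\rho\log(1/\rho)}\le1/s$. This gives~\eqref{eq:SS}.

For~\eqref{eq:Vl1}, split $f_T'$ into its $\lceil\rho n\rceil$ largest entries and the rest. The first part contributes at most $\|f\|\|f'\|/s\le(\|f\|_1+\|f'\|_1)/s$. The rest has Euclidean norm at most $\|f_T'\|_1/\sqrt{\rho n}$, while $\|f_M\|\le2\sqrt{\rho n}$. It therefore contributes at most $C\sqrt s\,\|f_T'\|_1\le Cs^{-1/2}\sum_j\omega_j|f_j'|$.

\subsection{The sparse case}

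The graph on $S'$ has maximum degree at most $s^{1/5}$, and by (X4) no edge of it meets $M$. So $\theta G$ contributes at most $\theta s^{1/5}s^{-1/4}\|u\|_\omega\|u'\|_\omega$ to~\eqref{eq:SS}. The mean $\theta\,\E G$ has norm at most $\theta d\rho\le1/s$ on this block. This proves~\eqref{eq:SS}.

By (X4), the rows of $G$ indexed by $M'$ have disjoint supports. By (X3), each has $\theta\|G_i\|\le\sqrt{(\chi+\delta)\mu}+\theta d/\sqrt n$. The mean has norm at most $\theta d\sqrt\rho$ on $M'\times T'$. Hence $\|V\|\le\sqrt{(\chi+\delta)\mu}+1$, which gives (b) and (d). Each column of $V$ has $\ell_1$ norm at most $2\theta$. So $|V(f,f')|\le4\theta\|f_T'\|_1$, which gives~\eqref{eq:Vl1}.

\subsection{The dense case}

Here $\nu\asymp\mu\asymp s$, so (b) is~\eqref{eq:op}. Put $\ell=n(\pe)^4\ge ne^{-9s}$ and $N=\lceil s^{1/4}\rceil$.

\begin{lem}\label{lem:rip}
With probability at least $1-n^{-101}$ the following holds whenever $|S|\le\rho n$. Let $f$ have entries in $[-1,1]\cap N^{-2}\mathbb Z$ and support $P\subseteq S$. Put $\xi=Wf$ and $\bar k=|P|+\ell$. Then
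\[
\sum_{j\notin P\cup X}\xi_j^2\,\one\{|\xi_j|>s^{-3}\}\le s^{-6}\bar k,\qquad\sum_{j\notin P\cup X}\xi_j^2\le\nu\|f\|^2+3\bar k .
\]
\end{lem}

\begin{proof}
If $P\subseteq S$ and $j\notin X$, then $|\xi_j|\le\theta(D+\rho d)\le2\theta D$. So it suffices to bound the sums over $j\notin P$ with $|\xi_j|\le2\theta D$, for all deterministic $f$ with $1\le|P|\le\rho n$.

Fix such an $f$. The $\xi_j$ with $j\notin P$ are independent and centered. Each has variance at most $2\theta^2\rho d\le2\theta^2D$, and the variances sum to at most $\nu\|f\|^2$. Since $\theta^2D\asymp s^{-9}$, Bernstein's inequality gives $\P(|\xi_j|\ge x)\le2\exp(-2s^8x^2)$ for $0\le x\le2\theta D$. Integrating,
\[
\E\exp\big(s^8\xi_j^2\,\one\{s^{-3}<|\xi_j|\le2\theta D\}\big)\le1+4e^{-s^2}.
\]
So the first bound fails with probability at most $\exp(4ne^{-s^2}-s^2\bar k)\le e^{-s^2\bar k/2}$.

The remaining terms $\zeta_j=\xi_j^2\,\one\{|\xi_j|\le s^{-3}\}$ satisfy $\log\E e^{s^2\zeta_j}\le s^2(1+s^{-4})\E\zeta_j$. So their sum exceeds $(1+s^{-4})\nu\|f\|^2+\bar k\le\nu\|f\|^2+2\bar k$ with probability at most $e^{-s^2\bar k}$.

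Finally, $k\log(en/k)\le Cs(k+\ell)$ for $1\le k\le n$. So there are at most $e^{Cs\bar k}$ vectors $f$ with a given support size. The case $k=1$ shows that $s\bar k\ge c\log n$. A union bound completes the proof.
\end{proof}

\paragraph{Proof of~\eqref{eq:SS}.} Let $f,f'$ be sign vectors on disjoint sets $P,P'\subseteq S'$, and assume by symmetry that $|P'|\le|P|$. The first bound of the lemma gives
\[
|W(f,f')|\le s^{-3}|P'|+s^{-3}\sqrt{(|P|+\ell)|P'|}\le2s^{-3}\sqrt{(|P|+\ell)(|P'|+\ell)} .
\]
Up to a constant factor, the bound extends to overlapping sets. Indeed, the off-diagonal part of $W(f,f')$ is four times the mean of $W(f_I,f'_{I^c})$ over a uniformly random set $I$, and $|W_{ii}|\le2\theta\le s^{-3}$. By Grothendieck's inequality it extends further to vectors of norm at most one on $P$ and $P'$.

We finish with a dyadic decomposition, as in Bilu and Linial~\cite{BL06}. Let $L=\lceil\log_4(n/\ell)\rceil\le Cs$. Put $P_a=\{i\in S':2^{-a}<\|u_i\|\le2^{1-a}\}$ for $0\le a<L$, and let $P_L$ be the rest of $S'$. By the Cauchy--Schwarz inequality,
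\[
\sum_{a=0}^L2^{-a}\sqrt{|P_a|+\ell}\le\sqrt{(L+1)(\|u\|^2+3\ell)} .
\]
Decompose $u'$ in the same way and sum over pairs of classes. This gives
\[
|W(u_{S'},u'_{S'})|\le Cs^{-2}\sqrt{(\|u\|^2+3\ell)(\|u'\|^2+3\ell)}\le\|u\|\|u'\|/s+\sqrt{\ell n}.
\]
Since $\sqrt{\ell n}=\pe m$, this proves~\eqref{eq:SS}.

\paragraph{Proof of~\eqref{eq:Vl1}.} If $f$ is a sign vector on $P\subseteq M'$, the first bound of the lemma gives
\[
|V(f,f')|\le s^{-3}\|f'\|_1+s^{-3}\sqrt{|P|+\ell}\,\|f'\|\le2s^{-3}(\|f'\|_1+|P|+\ell).
\]
For general $f$, write $f_i=\int_0^2\sign(f_i)\one\{|f_i|>t\}\,dt$ and integrate.

\paragraph{Proof of the first inequality in (d).} We may assume $P\subseteq M'$. Let $g$ be a standard Gaussian vector, and put $w_i=\ip g{u_i}$ on $P$ and $w_i=0$ elsewhere. Then $\|V^\top u_P\|^2=\E_g\|V^\top w\|^2$. Round each $w_i$ toward zero to a point $w_i'$ of $[-N,N]\cap N^{-1}\mathbb Z$. Then $\E_g\|w-w'\|^2\le C|P|/N^2$ and $\E_g\|w'\|^2\le\|u_P\|^2$. Apply the second bound of the lemma to $w'/N$, and part (b) to $w-w'$:
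\[
\|V^\top u_P\|\le\big(\nu\|u_P\|^2+3N^2(|P|+\ell)\big)^{1/2}+C\sqrt{\mu|P|}/N .
\]
Square this, and use $\nu=(1+O(\theta))\chi\mu$ and $\ell\le m$. The proposition follows. \qed

\end{document}
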